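\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\NN{\mathbb{N}}
\newcommand\TT{\mathbb{T}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Kk{\mathcal K}
\newcommand\Mm{\mathcal M}
\newcommand\Oo{\mathcal O}
\newcommand\Pp{\mathcal P}
\newcommand\Zz{\mathcal Z}
\newcommand\Id{\operatorname{Id}}
\newcommand\her{\operatorname{her}}
\newcommand\sat{\operatorname{sat}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Real rank zero for $k$-graph $C^*$-algebras]{Real rank zero for $k$-graph $C^*$-algebras and their crossed products}
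\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the $C^*$-algebra of a $k$-graph has real rank zero, without assuming that it is simple, finite or purely infinite. The $k$-graph must be strongly aperiodic, its periodic paths must be null for every graph trace, and inclusions of ideals must be injective on $K_1$. Conversely, these conditions suffice. The proof rests on a lifting theorem for projections, which also characterises real rank zero for all separable exact $\Zz$-stable $C^*$-algebras and for crossed products of totally disconnected spaces by $\ZZ^k$.
\end{abstract}

\maketitle

\section{Introduction}

Much of the appeal of graph algebras is that their structure can be read off from the graph. Real rank zero \cite{BP} is a good example: a graph algebra has it exactly when the graph satisfies Condition~(K) \cite{Jeong, JP}. Farthing, Pask and Sims \cite{FPS} held up results of this kind as the model for a structure theory of the $k$-graph algebras of \cite{KP}. They also showed how much such a theory must cover, by proving that an action of $\ZZ^l$ on a $k$-graph has a $(k+l)$-graph algebra as its crossed product.

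Real rank zero has been analysed for two quite different classes of $2$-graphs. Pask, Raeburn, R{\o}rdam and Sims \cite{PRRS} studied $2$-graphs whose algebras are A$\TT$, and found that traces can obstruct real rank zero even for simple algebras. Pask, Sierakowski and Sims \cite{PSS} showed that the analogue of Condition~(K), strong aperiodicity, characterises only the weaker property of topological dimension zero. They found a further obstruction in $K$-theory, and settled the case of purely infinite $2$-graph algebras. See \cite{Pask} for recent work on pure infiniteness and real rank.

The general criteria for real rank zero divide along the same line. R{\o}rdam's \cite{Ror} applies to simple $\Zz$-stable algebras, that of Coward, Elliott and Ivanescu \cite{CEI} to algebras of stable rank one, and that of Pasnicu and R{\o}rdam \cite{PR} to purely infinite algebras. A $k$-graph algebra, however, may have infinitely many ideals, with elementary, stably finite and purely infinite subquotients interleaved, and then none of these criteria applies.

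In this article we solve the problem for all $k$. We prove that the $C^*$-algebra of a row-finite $k$-graph $\Lambda$ with no sources has real rank zero if and only if
\begin{enumerate}
\item $\Lambda$ is strongly aperiodic;
\item almost every infinite path is aperiodic, for the measure associated to any graph trace on a saturated hereditary set; and
\item $K_1(I_H)\to K_1(C^*(\Lambda))$ is injective for each saturated hereditary set $H$.
\end{enumerate}
For $k\le 3$ we express (3) in terms of adjacency matrices, so the answer is entirely combinatorial. For larger $k$ we leave (3) in its $K$-theoretic form. A groupoid version of the theorem covers all finitely aligned $k$-graphs. It also covers all actions of $\ZZ^k$ on the Cantor set, where the free minimal case is a theorem of Phillips \cite{Phi}.

The main tool does not involve graphs. It says that, in an algebra with enough projections and a weak form of comparison, the exponential map of $K$-theory is the only obstruction to lifting a projection modulo a hereditary subalgebra with no representations of small dimension. Its proof treats the finite and infinite parts of the algebra simultaneously. As a second application we characterise real rank zero for all separable exact $\Zz$-stable $C^*$-algebras, whatever their ideal structure. In the exact setting this unifies the criteria of \cite{Ror} and \cite{PR}.

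\medskip

We fix notation in Section~\ref{sec:prelims}. In Section~\ref{sec:lifting} we prove the lifting theorem and apply it to $\Zz$-stable algebras (Theorem~\ref{thm:pure}). In Section~\ref{sec:groupoids} we verify its hypotheses for a class of groupoids (Theorem~\ref{thm:groupoid}). Section~\ref{sec:graphs} contains the result for $k$-graphs (Theorem~\ref{thm:graph}) and for the crossed products of \cite{FPS}. Finally, in Section~\ref{sec:K} we make condition~(3) explicit in low rank.

\section{Preliminaries}\label{sec:prelims}

\subsection{Higher-rank graphs}
We use the conventions of \cite{FPS, KP}. Let $\Lambda$ be a row-finite $k$-graph with no sources, where $k\ge1$. An infinite path $x\in\Lambda^\infty$ is \emph{aperiodic} if its shifts $\sigma^n(x)$, $n\in\NN^k$, are distinct. A set $H\subset\Lambda^0$ is \emph{hereditary} if $s(v\Lambda)\subset H$ for all $v\in H$, and \emph{saturated} if $s(v\Lambda^n)\subset H$ implies $v\in H$. For such an $H$ we write $I_H$ for the ideal generated by $\{s_v:v\in H\}$, and put $U_H=\bigcup_{s(\lambda)\in H}\lambda\Lambda^\infty$. We call $\Lambda$ \emph{strongly aperiodic} if the aperiodic paths are dense in $\Lambda^\infty\setminus U_H=(\Lambda\setminus\Lambda H)^\infty$ for every saturated hereditary $H$.

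A \emph{graph trace} on $H$ is a function $g:H\to[0,\infty)$ such that $g(v)=\sum_{\lambda\in v\Lambda^n}g(s(\lambda))$ for all $v\in H$ and $n\in\NN^k$. It determines a Radon measure $\mu_g$ on $U_H$ with $\mu_g(\lambda\Lambda^\infty)=g(s(\lambda))$.

\subsection{Groupoids}\label{sec:gpd prelims}
All our groupoids $G$ are second countable, Hausdorff and ample. A unit is \emph{free} if its isotropy group is trivial. For $V\subset G^{(0)}$ we write $G|_V=VGV$ and $\sat(V)=r(GV)$. For $\varphi\in C_c(G)$ let $s_*\varphi(x)=\sum_{s(\gamma)=x}\varphi(\gamma)$, and define $r_*\varphi$ likewise. A Radon measure $\mu$ on an open invariant set $U$ is \emph{invariant} if $\int s_*\varphi\,d\mu=\int r_*\varphi\,d\mu$ for all $\varphi\in C_c(G|_U)$. If $V$ is nonempty, compact and open, then $\Mm_V$ denotes the set of invariant Radon measures on $\sat(V)$ with $\mu(V)=1$. It is weak$^*$ compact, and restriction identifies it with the invariant probability measures for $G|_V$.

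The \emph{type semigroup} of $G$ is the quotient of $C_c(G^{(0)},\NN)$ by the relation $s_*\varphi\sim r_*\varphi$, $\varphi\in C_c(G,\NN)$, with its algebraic preorder. We write $[V]$ for the class of $1_V$. If $[V]\le[W]$, then $1_V$ is equivalent in $C^*(G)$ to a subprojection of $1_W$.

A subgroupoid is \emph{elementary} if it is compact, open and principal. It is then a finite disjoint union of groupoids $Y\times\{1,\dots,n\}^2$ with $Y$ compact and open. We call its orbits \emph{classes}. A \emph{degree cocycle} is a continuous homomorphism $c:G\to\ZZ^k$ such that each compact subset of $c^{-1}(0)$ lies in an elementary subgroupoid of $c^{-1}(0)$. A groupoid with a degree cocycle is amenable \cite[Proposition~9.3]{Spi}. The cocycle induces a gauge action of $\TT^k$ on $C^*(G)$. We write $\Phi:C^*(G)\to C_0(G^{(0)})$ for the faithful conditional expectation.

The transformation groupoid of an action of $\ZZ^k$ on a totally disconnected space has an obvious degree cocycle. So does the path groupoid
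\[
G_\Lambda=\{(x,m-n,y):\sigma^m(x)=\sigma^n(y)\},
\]
and $C^*(G_\Lambda)=C^*(\Lambda)$ by \cite{KP}.

\subsection{Hereditary subalgebras and Hilbert modules}
Ideals are closed and two-sided. In a $C^*$-algebra $A$, we write $\Id(S)$ for the ideal generated by $S$, and $\her(b)=\overline{bAb}$ for $b\ge0$. For a projection $p$ and a hereditary subalgebra $D$, we write $np\precsim D$ if $D$ contains $n$ mutually orthogonal projections equivalent to $p$. If $pbp$ is invertible in $pAp$, then $p\precsim\her(b)$. Recall that $A$ has \emph{real rank zero} if the invertible self-adjoint elements are dense in the self-adjoint part of its unitisation $\widetilde A$. We use the basic properties established in \cite{BP} freely.

Let $C$ be unital, with (possibly empty) set of tracial states $T(C)$. Hilbert $C$-modules are always countably generated. A \emph{unit vector} in such a module $X$ is a vector $v$ with $\ip vv=1$. Finitely many orthonormal vectors span an orthogonal summand isomorphic to some $C^n$. For $\tau\in T(C)$, let $\dim_\tau X$ be the von Neumann dimension of $X\otimes_C L^2(C,\tau)$, so that $\dim_\tau C=1$. We write $\dim X\ge n$ to mean that $\dim_\tau X\ge n$ for all $\tau\in T(C)$.

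Suppose that $A$ is separable and stable, and that $C=pAp$. Then each Hilbert $C$-module is isomorphic to $X=\overline{bAp}$ for some positive $b\in\Id(p)$. This module is full if and only if $\Id(b)=\Id(p)$, and it has a unit vector if and only if $p\precsim\her(b)$. Extending $\tau$ to $\Id(p)$, we have $\dim_\tau X=d_\tau(b):=\lim_n\tau(b^{1/n})$.

\section{Lifting projections}\label{sec:lifting}

This section isolates three properties of a $C^*$-algebra which leave $K$-theory as the only obstruction to real rank zero.

\begin{dfn}
Let $A$ be a separable stable $C^*$-algebra and $M$ a positive integer. Let $\Pp$ be a set of projections in $A$ which contains $0$ and is closed under equivalence and orthogonal sums. We call $\Pp$ a \emph{regular family} with constant $M$ if the following hold.
\begin{itemize}
\item[(P1)] For each hereditary subalgebra $D$ of $A$, the ideals $\Id(p)$ with $p\in\Pp\cap D$ are upward directed, and their union is dense in $\Id(D)$.
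\item[(P2)] For nonzero $p\in\Pp$, every full Hilbert $pAp$-module $X$ with $\dim X\ge M$ has a unit vector.
\item[(P3)] For nonzero $p\in\Pp$ and self-adjoint $a\in pAp$, there exists $x\in K_0(pAp)$ with $|\tau(a)-\tau(x)|\le1$ for all $\tau\in T(pAp)$.
\end{itemize}
\end{dfn}

We often use (P1) through the following observation. If $a\ge0$ lies in the closure of a directed union of ideals and $\varepsilon>0$, then $(a-\varepsilon)_+$ lies in one of them. In particular, a projection in the closure lies in one of them.

\begin{theorem}\label{thm:abstract}
Let $A$ be a separable stable $C^*$-algebra with a regular family. Then $A$ has real rank zero if and only if $K_1(I)\to K_1(A)$ is injective for every ideal $I$ of $A$.
\end{theorem}

We deduce this from the following lifting theorem.

\begin{theorem}\label{thm:lifting}
Let $A$ be a separable stable $C^*$-algebra with a regular family with constant $M$, and put $N=4M+2$. Let $D\subset A$ be a hereditary subalgebra with no irreducible representation of dimension less than $N$. Suppose that $D$ is an ideal in a unital $C^*$-algebra $B$, that $t\in B$ is self-adjoint with $t-t^2\in D$, and that $[e^{2\pi it}]=0$ in $K_1(D)$. Then $t+D$ contains a projection.
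\end{theorem}

The idea is that $K$-theory gives a lift after a free module has been added, and that the free module can then be cancelled. We need three lemmas, in which $\Pp$ is a regular family in $A$ with constant $M$. The first is a global form of Glimm's halving lemma, known for real rank zero algebras from \cite{ER}. It uses only (P1).

\begin{lemma}\label{lem:Glimm}
Let $D\subset A$ be hereditary and let $n\ge1$. The ideals $\Id(p)$ with $p\in\Pp$ and $np\precsim D$ are upward directed. If $\pi$ is an irreducible representation of $A$ such that $\pi(D)\mathcal H_\pi$ has dimension at least $n$, then $\pi(p)\ne0$ for one of these $p$.
\end{lemma}
\begin{proof}
Order zero maps from $M_n$ lift along surjections, because the cone over $M_n$ is projective \cite{Lor}. If $\psi:M_n\to D$ has order zero, then each projection $p\in\her(\psi(e_{11}))$ satisfies $np\precsim D$.

Let $p,p'\in\Pp$ satisfy $np\precsim D$ and $np'\precsim D$. Let $q\in D$ be an orthogonal sum of $n$ copies of $p$. The algebras $D$ and $D'=(1-q)D(1-q)$ have the same image in $A/\Id(p)$. Lifting the matrix units which come from $np'\precsim D$, we obtain an order zero map $\psi:M_n\to D'$ with $p'\in\Id(p)+\Id(\psi(e_{11}))$. By (P1) there exists $p''\in\Pp\cap\her(\psi(e_{11}))$ with $p'\in\Id(p)+\Id(p'')$. Since $n(p\oplus p'')\precsim D$, the first assertion follows.

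For the second, fix an $n$-dimensional subspace $F$ of $\pi(D)\mathcal H_\pi$. By Kadison's transitivity theorem, the subalgebra of $D$ consisting of elements reduced by $F$ maps onto $B(F)\cong M_n$. So there is an order zero map $\psi:M_n\to D$ with $\pi(\psi(e_{11}))\ne0$. Now apply (P1) to $\her(\psi(e_{11}))$.
\end{proof}

In the next two lemmas, $C=pAp$ for some nonzero $p\in\Pp$.

\begin{lemma}\label{lem:free}
Let $i\in\NN$. A full Hilbert $C$-module $X$ with $\dim X\ge i+2M$ contains $i+2$ orthonormal vectors.
\end{lemma}
\begin{proof}
The module of rows of length two over $X$ is a full Hilbert $M_2(C)$-module, whose dimension is half that of $X$. Applying (P2) to $p\oplus p$ gives two orthonormal vectors $v,v'\in X$. This settles the case $i=0$. The module $v^\perp$ contains $v'$, so it is full, and $\dim v^\perp\ge i-1+2M$. The result follows by induction.
\end{proof}

As in Rieffel's work on stable rank \cite{Rie}, we obtain cancellation from transitivity on unit vectors. The difficulty is that dimensions carry no information in quotients which have no traces. The first half of the proof deals with this.

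\begin{lemma}\label{lem:transitive}
Let $X$ be a Hilbert $C$-module with $\dim X\ge M+2$. Let $v,v'\in X$ be unit vectors, each of which is orthogonal to some unit vector. Then $uv'=v$ for some unitary $u\in1+\Kk(X)$.
\end{lemma}
\begin{proof}
We begin with a standard fact. Let $f\in C$ be a projection, let $0\le\theta<1$, and suppose that $y,y'\in X$ satisfy
\begin{equation}\label{eq:angle}
\ip yy=\ip{y'}{y'}=f\quad\text{and}\quad\Re\ip y{y'}\ge-\theta f.
\end{equation}
Then some unitary in $1+\Kk(X)$ takes $y'$ to $y$. Indeed, the vectors $y_s=sy+(1-s)y'$ satisfy $\ip{y_s}{y_s}\ge\frac12(1-\theta)f$ for $s\in[0,1]$. Normalising them gives a continuous path of compact isometries $fC\to X$. Two nearby isometries on this path have range projections which are conjugate by a unitary in $1+\Kk(X)$, and two isometries with the same range differ by a unitary of that range.

Now choose unit vectors $z\perp v$ and $z'\perp v'$, and let $a=\Re\ip z{z'}$. By (P1) there is a projection $e\in\her((a+\frac12)_+)$ with $a_+\in\Id(e)$. Then $z''=z'(2e-1)$ is a unit vector orthogonal to $v'$, and $a'=\Re\ip z{z''}$ satisfies
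\[
ea'e=eae\ge-\tfrac12e,\qquad\text{and}\qquad a'=-a\ge0\ \text{ modulo }\Id(e).
\]
There is therefore no nonzero quotient of $C$ in which $a'\le-\frac34$: the first relation would force $e=0$ there, and the second would then fail. So $(a'+\frac34)_+$ is full in $C$. By (P1), its hereditary subalgebra contains a full projection $f$. The vectors $zf$ and $z''f$ satisfy \eqref{eq:angle} with $\theta=\frac34$, so some unitary $u_0\in1+\Kk(X)$ takes $z''f$ to $zf$. Replacing $v'$ by $u_0v'$, we may assume that $zf$ is orthogonal to both $v$ and $v'$.

Let $T$ be the sum of the projections onto $vC$ and $v'C$, and let $Y=\overline{(\frac14-T)_+X}$. Then $Y$ contains $zf$, so it is full. Since $T+(\frac14-T)_+$ is invertible, we have $X=Y+vC+v'C$, and hence $\dim Y\ge M$. By (P2) there is a unit vector $w\in Y$. As $\ip w{Tw}\le\frac14$, both $\ip vw$ and $\ip{v'}w$ have norm at most $\frac12$. By the first paragraph, we can move $v'$ to $w$ and $w$ to $v$.
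\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
We may assume that $D\ne0$. The class $[e^{2\pi it}]$ is, up to sign, the image of $[t+D]$ under the exponential map, so it depends only on the coset $t+D$.

\emph{Step 1: reduction to a Hilbert module.} By Lemma~\ref{lem:Glimm}, the ideals $D_p=D\cap\Id(p)$ of $B$, where $p\in\Pp$ and $Np\precsim D$, are directed and have dense union in $D$. Replace $t$ by $g(t)$, where $g:\mathbb R\to[0,1]$ is continuous, vanishes on $(-\infty,\frac13]$ and equals $1$ on $[\frac23,\infty)$. This does not change $t+D$, and $t-t^2$ now lies in some nonzero $D_p$. By continuity of $K_1$, we can choose $p$ so that $[e^{2\pi it}]=0$ in $K_1(D_p)$. We may therefore assume that $D=D_p$ and that $p\in D$.

Let $C=pAp$ and $X_0=Dp$. Then $\Kk(X_0)=D$, the module $X_0$ contains $N$ orthonormal vectors, and $B$ acts on $X_0$ by adjointable operators. It suffices to find a self-adjoint $b\in D$ such that $t+b$ acts on $X_0$ as a projection. For then $(t+b)-(t+b)^2$ is an element of $D$ which acts as zero, and so is zero.

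\emph{Step 2: a stable lift.} We claim that for some $L$ there is a projection $P$ on $X=X_0\oplus C^L$ such that
\begin{equation}\label{eq:stable lift}
P-(t\oplus0)\in\Kk(X).
\end{equation}
By exactness, $[t+D]$ lies in the image of $K_0(B)$. Hence, for some $n$, the image of $t\oplus1_n\oplus0_n$ in $M_{2n+1}(B/D)$ is homotopic to a projection which lifts, and so itself lifts to a projection $P'\in M_{2n+1}(B)$. Let $P'$ act on $X_0\oplus X_0^n\oplus X_0^n$. Add a copy of $\ell^2(C)$ to each of the last two summands, and extend $P'$ by $1$ and $0$ respectively. By Kasparov's stabilisation theorem, we may regard $P'$ as a compact perturbation of $t\oplus1\oplus0$ on $X_0\oplus\ell^2(C)\oplus\ell^2(C)$.

The projections $e_m$ onto $X_0\oplus C^m\oplus C^m$ commute with $t\oplus1\oplus0$ and converge strictly to $1$, so $\|[e_m,P']\|\to0$. For large $m$, functional calculus turns $e_mP'e_m$ into a projection without changing it modulo compact operators. This proves the claim.

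\emph{Step 3: balancing dimensions.} Let $\xi_1,\dots,\xi_{N+L}$ consist of $N$ orthonormal vectors in $X_0$ and the standard basis of $C^L$, and put $a=\sum_n\ip{\xi_n}{P\xi_n}\in C$. For $\tau\in T(C)$ we have
\begin{equation}\label{eq:dims}
\dim_\tau PX\ge\tau(a)\quad\text{and}\quad\dim_\tau(1-P)X\ge N+L-\tau(a).
\end{equation}
Given a projection $f\in M_m(C)$, we can replace $(X,P)$ by $(X\oplus C^m,P\oplus f)$. This preserves \eqref{eq:stable lift}, adds $m$ to $L$, and adds $\tau([f])$ to $\tau(a)$. Every element of $K_0(C)$ has the form $j[1]-[f]$. So by (P3) we can arrange that $|\tau(a)-j|\le1$ for some integer $j$ and all $\tau$. A further replacement with $f=1_m\oplus0_m$ adds $m$ to $j$ and $2m$ to $L$. Taking $m$ large, we can assume that $PX$ and $(1-P)X$ are full and that $i=j-1-2M$ lies between $0$ and $L$. Since $N=4M+2$, the inequalities \eqref{eq:dims} give
\[
\dim PX\ge i+2M\quad\text{and}\quad\dim(1-P)X\ge L-i+2M.
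\]

\emph{Step 4: cancellation.} By Lemma~\ref{lem:free} there are orthonormal vectors $\eta_1,\dots,\eta_{L+1}$, each lying in $PX$ or in $(1-P)X$. We move $\eta_1,\dots,\eta_L$ to the standard basis vectors of $C^L$ one at a time, applying Lemma~\ref{lem:transitive} in the orthogonal complement of the basis vectors already reached. The lemma applies because this complement contains both $X_0$ and the current image of $\eta_{L+1}$. We obtain a unitary $u\in1+\Kk(X)$ such that each standard basis vector of $C^L$ is fixed or annihilated by $uPu^*$. Hence $uPu^*$ restricts to a projection on $X_0$. By \eqref{eq:stable lift}, this projection is a compact perturbation of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
If $A$ has real rank zero, then $K_0(A/I)$ is generated by projections in $A/I$, and these lift to $A$ \cite{BP}. So $K_1(I)\to K_1(A)$ is injective by exactness.

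For the converse, let $h\in\widetilde A$ be self-adjoint. After a small perturbation, its scalar part $\lambda$ is nonzero. Fix $0<\varepsilon<|\lambda|$. Let $t=g(h)$, where $g$ is $0$ on $(-\infty,-\varepsilon]$, is $1$ on $[\varepsilon,\infty)$, and is linear in between. Then $D=\her(t-t^2)\subset A$ is an ideal in $B=C^*(D,h,1)\subset\widetilde A$. We claim that $t+D$ contains a projection.

Let $D_0$ be the intersection of the kernels of the irreducible representations of $D$ of dimension less than $N=4M+2$. Then $D/D_0$ has a finite composition series with homogeneous subquotients. By (P1), the ideals of these subquotients are generated by projections. So they have totally disconnected spectra, and are AF. By Brown's theorem \cite{Bro}, extensions of AF algebras are AF and projections lift modulo AF ideals. Applying this to the ideal $D/D_0$ of $B/D_0$, we find a self-adjoint $t'\in t+D$ with $t'-t'^2\in D_0$. The class of $e^{2\pi it'}$ vanishes in $K_1(A)$, and hence in $K_1(D_0)\cong K_1(\Id(D_0))$ by hypothesis. The hereditary subalgebra $D_0$ has no irreducible representation of dimension less than $N$. So Theorem~\ref{thm:lifting} gives a projection $P\in t'+D_0\subset t+D$.

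The element $h_0=(h-\varepsilon)_+-(-h-\varepsilon)_+$ annihilates $D$, so $h_0(2P-1)=h_0(2t-1)=|h_0|$. For $\delta>0$ it follows that
\begin{equation}\label{eq:gap}
\big(h_0+\delta(2P-1)\big)^2=h_0^2+2\delta|h_0|+\delta^2\ge\delta^2.
\end{equation}
Thus $h$ is within $\varepsilon+\delta$ of an invertible self-adjoint element.
\end{proof}

When real rank zero fails, the same argument measures the failure for each element.

\begin{cor}
Let $C$ be a separable unital $C^*$-algebra with no nonzero elementary subquotient, and suppose that $C\otimes\Kk$ has a regular family. Let $h\in C$ be self-adjoint. For $\varepsilon>0$, let $I_\varepsilon=\Id((\varepsilon-|h|)_+)$, and let $\kappa_\varepsilon\in K_1(I_\varepsilon)$ be the image of the positive spectral projection of $h+I_\varepsilon$ under the exponential map. Then the distance from $h$ to the invertible self-adjoint elements is $\inf\{\varepsilon>0:\kappa_\varepsilon=0\}$.
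\end{cor}
\begin{proof}
No hereditary subalgebra of $C$ has a finite-dimensional irreducible representation. So if $\kappa_\varepsilon=0$, then Theorem~\ref{thm:lifting} applies directly to the $t$ and $D$ defined above, and \eqref{eq:gap} shows that the distance is at most $\varepsilon$. Conversely, let $h'$ be invertible and self-adjoint with $\|h-h'\|<\varepsilon$. The segment from $h$ to $h'$ consists of elements which are invertible modulo $I_\varepsilon$. So the positive spectral projection of $h+I_\varepsilon$ is homotopic to one which lifts, and $\kappa_\varepsilon=0$.
\end{proof}

\subsection{$\Zz$-stable algebras}
A $C^*$-algebra is \emph{pure} if its Cuntz semigroup is almost unperforated and almost divisible. Purely infinite algebras are pure, and so are $\Zz$-stable algebras \cite{APT, Ror}. Purity passes to stabilisations and to hereditary subalgebras.

Let $C$ be unital, exact and pure. We use two facts about $C$. First, for each $n$ there exists $c\in(C\otimes\Kk)_+$ with $n[c]\le[1]\le(n+1)[c]$. In particular, $C$ has no finite-dimensional representations. Second, by \cite[Proposition~6.2]{ERS} and \cite{Haa}, the following holds for $a,b\in(C\otimes\Kk)_+$ and $0<\theta<1$, where $\precsim$ is Cuntz subequivalence:
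\begin{equation}\label{eq:strict}
\text{if $b$ is full and $d_\tau(a)\le\theta d_\tau(b)$ for all $\tau\in T(C)$, then $a\precsim b$.}
\end{equation}

\begin{theorem}\label{thm:pure}
Let $A$ be a separable exact $C^*$-algebra which is $\Zz$-stable, or more generally pure. Then $A$ has real rank zero if and only if
\begin{itemize}
\item[(i)] every ideal of $A\otimes\Kk$ is generated by projections;
\item[(ii)] for each unital corner $C=p(A\otimes\Kk)p$ with $T(C)\neq\emptyset$, the image of $K_0(C)$ is uniformly dense in the continuous affine functions on $T(C)$; and
\item[(iii)] $K_1(I)\to K_1(A)$ is injective for every ideal $I$ of $A$.
\end{itemize}
\end{theorem}
\begin{proof}
We may assume that $A$ is stable. Let $\Pp$ be the set of all its projections.

Suppose that (i)--(iii) hold. By Theorem~\ref{thm:abstract} it suffices to show that $\Pp$ is regular. Condition (P3) follows from (ii), and (P2) with $M=2$ follows from \eqref{eq:strict}. For (P1), let $D$ be hereditary. By (i) and stability, the ideals generated by single projections of $\Id(D)$ are directed and have dense union. So it is enough, given a nonzero projection $e\in\Id(D)$, to find a projection in $D$ which generates $\Id(e)$.

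Identify $\Id(e)$ with $C\otimes\Kk$, where $C=eAe$. A strictly positive element $b$ of $D\cap\Id(e)$ is full in $C\otimes\Kk$, so there exists $\delta>0$ with $d_\tau(b)\ge\delta$ for all $\tau\in T(C)$. By (ii) there are projections $f,g\in C\otimes\Kk$ with $\delta/4<\tau(f)-\tau(g)<\delta/2$ for all $\tau$. Adding $1_C$ to both, we may assume that $f$ is full. Choose a full positive element $c$ with $d_\tau(c)\le\delta/8$ for all $\tau$, and then $0<\eta<1$ such that $(c-\eta)_+$ is full. By \eqref{eq:strict} we have $g\oplus c\precsim f$, so $(g\oplus c-\eta)_+=x^*x$ for some $x$ with $xx^*\in\her(f)$. Thus $\her(f)$ contains a copy $g'$ of $g$ which is orthogonal to a full positive element of $\her(f)$. The projection $f-g'$ is therefore full, and $f-g'\precsim b$ by \eqref{eq:strict}. This proves (P1).

Now suppose that $A$ has real rank zero. Hereditary subalgebras have approximate identities of projections, so (i) and (P1) hold. Condition (iii) follows as in Theorem~\ref{thm:abstract}. For (ii), it suffices to approximate $\tau\mapsto\tau(a)$ for self-adjoint $a\in C$. Given $n$, Lemma~\ref{lem:Glimm} provides a full projection $e\in C$ with $ne\precsim C$. Write $1=\sum_i x_i^*x_i$ with $x_i\in eC$, and let $a'=\sum_i x_iax_i^*$. There is a self-adjoint $a''\in eCe$ with spectrum in $\ZZ$ and $\|a'-a''\|\le1$. Then $\tau\mapsto\tau(a'')$ comes from $K_0(C)$, and $|\tau(a)-\tau(a'')|\le\tau(e)\le1/n$.
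\end{proof}

\section{Real rank zero for groupoid algebras}\label{sec:groupoids}

We now apply Theorem~\ref{thm:abstract} to groupoids with degree cocycles. Their algebras can have elementary subquotients, so Theorem~\ref{thm:pure} does not cover them.

\begin{theorem}\label{thm:groupoid}
Let $G$ be a second countable Hausdorff ample groupoid with a degree cocycle $c:G\to\ZZ^k$. Then $C^*(G)$ has real rank zero if and only if, for every open invariant set $U\subset G^{(0)}$,
\begin{itemize}
\item[(A)] the free points are dense in $G^{(0)}\setminus U$;
\item[(B)] almost every point of $U$ is free, for every invariant Radon measure on $U$; and
\item[(C)] $K_1(C^*(G|_U))\to K_1(C^*(G))$ is injective.
\end{itemize}
\end{theorem}

Neither side of this equivalence changes if we replace $G$ by its product with the full equivalence relation on $\NN$. We do so for the rest of the section. Then $A=C^*(G)$ is stable, and each element of the type semigroup has the form $[W]$, where $W$ can be taken disjoint from any given compact set. Let $\Pp$ be the set of projections which are equivalent to $1_V$ for some compact open $V\subset G^{(0)}$. We will show that (A) and (B) make $\Pp$ a regular family.

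Under (A), every ideal of $A$ has the form $C^*(G|_U)$ \cite{Ren}. Since the conditional expectations on the quotients are faithful, the set $U$ which corresponds to $\Id(b)$, for $b\ge0$, is $\sat(\{\Phi(b)>0\})$.

Let $K\subset G$ be compact. We call a unit $x$ \emph{$K$-free} if $xKx\subset\{x\}$, and a set $W$ of units \emph{$K$-independent} if $WKW\subset G^{(0)}$. Each $K$-free point has a $K$-independent neighbourhood. So the $K$-free points form an open set, and any compact open set of $K$-free points has a finite partition into $K$-independent compact open sets.

\begin{lemma}\label{lem:P1}
If $G$ satisfies \textup{(A)}, then $\Pp$ satisfies \textup{(P1)}.
\end{lemma}
\begin{proof}
Write $D=\her(b)$, and let $V\subset\sat(\{\Phi(b)>0\})$ be compact and open. It suffices to find a compact open $W$ with $1_W\precsim D$ and $V\subset\sat(W)$.

Choose $\lambda>0$ such that the saturation of $O=\{\Phi(b)>3\lambda\}$ contains $V$. Choose a self-adjoint $b_0\in C_c(G)$ within $\lambda$ of $b$, supported in a compact open set $K=K^{-1}$. Let $O'$ be the set of $K$-free points of $O$. The closed invariant set $G^{(0)}\setminus\sat(O')$ contains no free point of $O$, so by (A) it misses $O$. Hence there are $K$-independent compact open sets $W_1,\dots,W_n\subset O'$ whose saturations cover $V$. Define $W_i'=W_i\setminus r(K(W_1'\cup\dots\cup W_{i-1}'))$ recursively, and let $W=\bigcup_iW_i'$. Then $W$ is $K$-independent and $V\subset\sat(W)$. We have $1_Wb_01_W=\Phi(b_0)1_W\ge2\lambda1_W$, so $1_Wb1_W\ge\lambda1_W$. Thus $1_W\precsim D$.
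\end{proof}

For (P2) we follow a two-step strategy used by Niu \cite{Niu} for minimal systems: compare sets of units with each other, and use towers to pass from positive elements to sets of units. The last part of the next proof adapts Naryshkin's greedy argument for groups of polynomial growth \cite{Nar}. Our groupoids usually have exponential growth, so we must first remove the points at which $c^{-1}(0)$ has large classes.

\begin{lemma}\label{lem:comparison}
Let $V,W\subset G^{(0)}$ be nonempty compact open sets with $\sat(V)=\sat(W)$. If $\mu(W)>4^k$ for all $\mu\in\Mm_V$, then $[V]\le3[W]$.
\end{lemma}
\begin{proof}
Put $m=4^k$ and $H=c^{-1}(0)$. We may assume that $V\cap W=\emptyset$. We use the following result \cite[Proposition~2.1]{OPR}: in a positively ordered abelian semigroup, if $x$ is dominated by a multiple of $y$, and $\nu(x)<1$ for every state $\nu$ with $\nu(y)=1$, then $(j+1)x\le jy$ for some $j\geq 1$. A state on the type semigroup normalised at $[W]$ gives an invariant Radon measure on $\sat(W)$. Hence $jm[V]\le j[W]$ for some $j$. Dividing by $j$, we obtain a locally constant weight $\varphi:G\to[0,\infty)$, with compact open support $K\subset WGV$, such that
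\[
s_*\varphi=m1_V\quad\text{and}\quad r_*\varphi\le1_W.
\]

Let $n=|c(K)|$ and $R=\max_{\gamma\in K}\|c(\gamma)\|_\infty$. Let $K_j$ be the set of products of between $1$ and $j$ elements of $K\cup K^{-1}$. As $m>3^k$, we can choose $\rho=3^\ell$ with
\begin{equation}\label{eq:growth}
m^\ell>n^2(2\rho R+1)^k.
\end{equation}
Choose in turn elementary subgroupoids $E$, $E'$, $E''$ of $H$, with unit spaces $W$, $V$, $W$ respectively, such that
\[
H\cap WK_{2\rho}W\subset E,\qquad H\cap K^{-1}EK\subset E',\qquad H\cap KE'K^{-1}\subset E''.
\]
Let $W_1$ be the union of the $E$-classes with at least $n^2$ points, and let $V_1$ be the union of the $E'$-classes with at least $n$ points. Put $V_2=s(W_1K)\setminus V_1$ and $V_3=V\setminus(V_1\cup V_2)$. These sets are compact and open. We show that $[V_i]\le[W]$ for each $i$. In the first two cases, the choices can be made locally constant by the product structure of elementary groupoids.

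\emph{The set $V_1$.} For an $E'$-class $\xi\subset V_1$ and $a\in c(K)$, let $\varphi(\xi,a)$ be the total weight of the arrows of $K$ with degree $a$ and source in $\xi$. All these arrows end in the same $E''$-class. We have
\[
\sum_a\lfloor\varphi(\xi,a)\rfloor\ge m|\xi|-n\ge|\xi|.
\]
So we can send each point of $\xi$ into $W$ along an arrow of $KE'$, using degree $a$ at most $\varphi(\xi,a)$ times. The number of points sent into an $E''$-class $\zeta$ is then at most the total weight entering $\zeta$, which is at most $|\zeta|$. Redistributing within $\zeta$ makes the map injective.

\emph{The set $V_2$.} Send each point of $V_2$ into $W_1$ along an arrow of $K$. The points which enter a given $E$-class $\zeta\subset W_1$ with a given degree are $E'$-equivalent and lie outside $V_1$, so there are fewer than $n$ of them. Thus $\zeta$ receives fewer than $n^2\le|\zeta|$ points, and we can again redistribute.

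\emph{The set $V_3$.} Write each of $K_1,K_2,\dots,K_\rho$ as a finite union of compact open bisections, and list these bisections in that order. For each bisection in turn, match along it every unmatched point of $V_3$ whose image is an unmatched point of $W\setminus W_1$. The arrows used form a compact open bisection, so it suffices to show that every point of $V_3$ gets matched.

Suppose that $x\in V_3$ does not. Let $v_j$ and $w_j$ be the numbers of points of $r(K_jx)$ in $V_3$ and in $W\setminus W_1$ respectively. For $j\le\rho$, each point counted by $w_j$ was matched along an arrow of $K_j$, since otherwise it would have been matched with $x$. Hence $w_j\le v_{2j}$. All arrows of $K$ which start in $V_3$ end in $W\setminus W_1$, so $w_1\ge1$, and counting weights gives $mv_{2j}\le w_{2j+1}\le w_{3j}$. Therefore $w_\rho\ge m^\ell$. On the other hand, points of $W$ reached from $x$ by arrows of $K_\rho$ of equal degree are $E$-equivalent. So $w_\rho\le n^2(2\rho R+1)^k$, contradicting \eqref{eq:growth}.
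\end{proof}

The next lemma is a tiling argument in the tradition of Ornstein--Weiss \cite{OW} and Connes--Feldman--Weiss \cite{CFW}. As in \cite{KS}, one tiling must serve for all invariant measures.

\begin{lemma}\label{lem:tiling}
Suppose that $G$ satisfies \textup{(B)}. Let $V\ne\emptyset$ and $W\subset\sat(V)$ be compact open sets of units, let $K\subset G|_W$ be compact, and let $\varepsilon>0$. Then there is an elementary subgroupoid $E$ with unit space $W'\subset W$ such that $W'KW'\subset E$ and $\mu(W\setminus W')<\varepsilon$ for all $\mu\in\Mm_V$.
\end{lemma}
\begin{proof}
We may assume that $K$ is open and that $W\subset K=K^{-1}$. We call $r(\gamma)$ and $s(\gamma)$ \emph{adjacent} when $\gamma\in K$. Fix $\eta>0$. Since $G$ is amenable, rounding a continuous approximately invariant mean \cite{ADR} gives $n\ge1$ and $f\in C_c(GW,\NN)$ such that, for all $y\in W$,
\[
\sum_{\alpha\in Gy}f(\alpha)=n\quad\text{and}\quad\sum_{\gamma\in yK}\sum_{\alpha\in Gy}|f(\alpha)-f(\alpha\gamma)|\le\eta^2n.
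\]
Let $S$ be the support of $f$, and let $L=SKS^{-1}$. The points which are not $L$-free form a compact subset of $r(S)$, and by (B) it is null for each $\mu\in\Mm_V$. By Dini's theorem it has compact open neighbourhoods $O\subset r(S)$ of uniformly small measure. The sets $zS$ have bounded size, so we can choose $O$ with $\mu(s(OS))<\eta$ for all $\mu\in\Mm_V$. Put $Z=r(S)\setminus O$ and $R_0=W\setminus s(OS)$. Each $z\in Z$ is $L$-free, so $s$ is injective on $zS$.

For $z\in Z$ and $1\le j\le n$, define the \emph{tile} $T(z,j)$ and the number $\beta(z,j)$ by
\begin{align*}
T(z,j)&=\{s(\alpha):\alpha\in zG,\ f(\alpha)\ge j\},\\
\beta(z,j)&=|\{(\alpha,\gamma):\alpha\in zG,\ \gamma\in s(\alpha)K,\ f(\alpha)\ge j>f(\alpha\gamma)\}|.
\end{align*}
At most $\beta(z,j)$ points outside $T(z,j)$ are adjacent to it. For $\mu\in\Mm_V$ and compact open $R\subset R_0$, invariance gives
\begin{equation}\label{eq:transport}
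\begin{gathered}
\sum_j\int_Z|T(z,j)\cap R|\,d\mu(z)=n\mu(R),\\
\sum_j\int_Z\beta(z,j)\,d\mu(z)\le\eta^2n\mu(W).
\end{gathered}
\end{equation}

Partition $Z$ into finitely many $L$-independent compact open sets $Z_i$. Tiles at distinct points of $Z_i$ are disjoint and not adjacent. Starting with $R=R_0$, we run once through the pairs $(i,j)$. At stage $(i,j)$, we accept those $z\in Z_i$ for which
\[
\beta(z,j)\le\eta|T(z,j)\cap R|.
\]
For each accepted $z$, we declare $T(z,j)\cap R$ to be a \emph{block} with \emph{centre} $z$ and remove it from $R$. We also discard from $R$ all other points adjacent to the block. Both sides of the test are locally constant in $z$, so $R$ remains compact and open.

Let $W'$ be the union of the blocks. By the test and invariance, the discarded points have measure at most $\eta\mu(W')$. The final set $R$ satisfies $\eta|T(z,j)\cap R|\le\beta(z,j)$ for all $z$ and $j$: either $z$ was accepted for $j$ and the left side is zero, or the test failed when $R$ was at least as large. So $\mu(R)\le\eta\mu(W)$ by \eqref{eq:transport}. Altogether $\mu(W\setminus W')\le\eta(1+2\mu(W))$. For small $\eta$ this is less than $\varepsilon$ for all $\mu\in\Mm_V$.

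For $x\in W'$, let $\alpha_x\in S$ be the arrow from $x$ to the centre of its block. The arrows $\alpha_y^{-1}\alpha_x$, with $x$ and $y$ in the same block, form an elementary subgroupoid $E$ with unit space $W'$. Let $\gamma\in W'KW'$ go from $x$ to $y$. Distinct blocks are not adjacent, so $x$ and $y$ lie in the same block. Then $\alpha_y\gamma\alpha_x^{-1}\in L$ fixes the centre of this block, and so is a unit. Hence $\gamma\in E$.
\end{proof}

\begin{lemma}\label{lem:P2}
If $G$ satisfies \textup{(A)} and \textup{(B)}, then $\Pp$ is a regular family with constant $M=3\cdot4^k+5$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:P1} gives (P1). Fix a nonempty compact open set $V$, and let $C=1_VA1_V$. Each $\mu\in\Mm_V$ gives a trace $\tau_\mu=\int\Phi(\cdot)\,d\mu$ on $\Id(1_V)$.

Every $\tau\in T(C)$ has this form. To see this, let $\mu$ be the measure induced by $\tau$, and let $B\subset G|_V$ be a compact open bisection containing no units. For each compact open neighbourhood $O\subset V$ of the fixed points of $B$, the set $V\setminus O$ is a finite disjoint union of $B$-independent compact open sets. So $|\tau(1_B)|=|\tau(1_B1_O)|\le\mu(O)$. By (B) we get $\tau(1_B)=0$, and hence $\tau=\tau_\mu$. Now (P3) follows: given a self-adjoint $a\in C$, take the $K_0$-class of a function in $C(V,\ZZ)$ within distance $1$ of $\Phi(a)$.

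For (P2), let $b$ be a positive contraction with $\Id(b)=\Id(1_V)$ and $d_{\tau_\mu}(b)\ge M$ for all $\mu\in\Mm_V$. We must show that $1_V\precsim D:=\her(b)$. We first find a compact open set $W_1$ such that
\begin{equation}\label{eq:W1}
1_{W_1}\precsim D\quad\text{and}\quad\mu(W_1)\ge M-2\quad\text{for all }\mu\in\Mm_V.
\end{equation}
If $\Mm_V$ is empty, take $W_1=\emptyset$. Otherwise, by compactness of $\Mm_V$, we can replace $b$ by a root of $b$ and find a compact open $W\subset\sat(V)$ such that $\int_W\Phi(b)\,d\mu>M-1$ for all $\mu$. Given $\varepsilon>0$, choose a locally constant self-adjoint $b_0\in C_c(G|_W)$ within $\varepsilon$ of $1_Wb1_W$. Apply Lemma~\ref{lem:tiling} to the support of $b_0$, obtaining $E$ and $W'$.

The element $b_1=1_{W'}b_01_{W'}$ is a locally constant function on $E$. So it has finite spectrum, and its spectral projection $f$ for $(2\varepsilon,\infty)$ is equivalent in $C^*(E)$ to some $1_{W_1}$. Since $fbf\ge\varepsilon f$, we have $1_{W_1}\precsim D$. Since $b_1\le(1+\varepsilon)f+2\varepsilon1_{W'}$, we have
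\[
(1+\varepsilon)\mu(W_1)\ge\int_{W'}\Phi(b)\,d\mu-3\varepsilon\mu(W)\ge M-1-\varepsilon-3\varepsilon\mu(W).
\]
For small $\varepsilon$ this gives \eqref{eq:W1}.

As $W_1\subset\sat(V)$, we have $[W_1]=[g]$ for some $g\in C(V,\NN)$. Choose $W_2$ with $[W_2]=[\lfloor g/3\rfloor]$. Then
\begin{equation}\label{eq:W2}
\mu(W_2)\ge(M-4)/3>4^k\quad\text{for all }\mu\in\Mm_V,
\end{equation}
and $D$ contains an orthogonal sum $q$ of three copies of $1_{W_2}$. It remains to enlarge $W_2$ so that its saturation contains $V$.

Let $D'=(1-q)D(1-q)$. Let $J$ be the closure of the directed union of ideals given by Lemma~\ref{lem:Glimm} for $D'$ and $n=3$. We claim that $1_V\in\Id(q)+J$. If not, some irreducible representation $\pi$ vanishes on $\Id(q)+J$ but not on $1_V$. Since $\pi(D)=\pi(D')$, Lemma~\ref{lem:Glimm} shows that $\pi(b)$ has rank at most $2$. So the projection $\pi(1_V)$ is compact, and has finite rank. This gives a tracial state on $C$ which vanishes on $\lfloor g/3\rfloor\in\Id(q)$, contradicting \eqref{eq:W2}.

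There is therefore a compact open set $W_3$, which we may take disjoint from $W_2$, with $3\cdot1_{W_3}\precsim D'$ and $\sat(W_2\cup W_3)=\sat(V)$. By \eqref{eq:W2} and Lemma~\ref{lem:comparison} we have $[V]\le3[W_2]+3[W_3]$. Hence $1_V\precsim D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groupoid}]
Suppose that (A)--(C) hold. Then $A$ has a regular family by Lemma~\ref{lem:P2}, and all its ideals have the form $C^*(G|_U)$. So it has real rank zero by Theorem~\ref{thm:abstract}.

Conversely, suppose that $A$ has real rank zero. Then (C) holds as in Theorem~\ref{thm:abstract}. Since $\TT^k$ is connected, the gauge action takes each projection to an equivalent one. Ideals are generated by projections, and corners are densely spanned by them. So every ideal of $A$, and every tracial state on a corner $1_VA1_V$, is gauge-invariant. For $x\in G^{(0)}$, let $\pi_x$ be the representation of $A$ on $\ell^2(r(Gx))$ given by $\pi_x(a)\delta_y=\sum_{s(\gamma)=y}a(\gamma)\delta_{r(\gamma)}$ for $a\in C_c(G)$. Since $c^{-1}(0)$ is principal, the points which are not free are covered by the fixed-point sets of countably many compact open bisections of constant nonzero degree.

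Suppose that (A) fails for $Y=G^{(0)}\setminus U$. By the Baire category theorem there is such a bisection $B$ for which $s(B)\cap Y$ is nonempty and is fixed pointwise by $B$. The ideal $\bigcap_{x\in Y}\ker\pi_x$ then contains $1_{s(B)}-1_B$. Averaging over the gauge action shows that it contains $1_{s(B)}$, which is false.

Finally, let $V$ be nonempty, compact and open, and let $\mu\in\Mm_V$. The formula $\tau(a)=\int_V\ip{\delta_x}{\pi_x(a)\delta_x}\,d\mu(x)$ defines a state on $1_VA1_V$. For a compact open bisection $B\subset G|_V$, the number $\tau(1_B)$ is the measure of the fixed-point set of $B$, so $\tau$ is tracial by invariance of $\mu$. As $\tau$ is gauge-invariant, $\tau(1_B)=0$ whenever $B$ has constant nonzero degree. This gives (B).
\end{proof}

\section{Graph-theoretic criteria}\label{sec:graphs}

In this section we translate Theorem~\ref{thm:groupoid} into the language of $k$-graphs, and then apply it to the crossed-product graphs of \cite{FPS}.

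\begin{theorem}\label{thm:graph}
Let $\Lambda$ be a row-finite $k$-graph with no sources. Then $C^*(\Lambda)$ has real rank zero if and only if the following conditions hold.
\begin{enumerate}
\item $\Lambda$ is strongly aperiodic.
\item For every graph trace $g$ on a saturated hereditary set $H$, every $v\in H$, and all distinct $m,n\in\NN^k$,
\[
\inf_{p\in\NN^k}\ \sum_{\substack{\lambda\in v\Lambda^{(m\vee n)+p}\\ \lambda(m,m+p)=\lambda(n,n+p)}}g(s(\lambda))=0.
\]
\item $K_1(I_H)\to K_1(C^*(\Lambda))$ is injective for every saturated hereditary set $H$.
\end{enumerate}
\end{theorem}
\begin{proof}
The cylinder sets form a basis for $\Lambda^\infty$, and a bisection of $G_\Lambda$ carries $s(\lambda)\Lambda^\infty$ onto $\lambda\Lambda^\infty$. So each open invariant set $U$ equals $U_H$, where $H=\{v:v\Lambda^\infty\subset U\}$ is saturated and hereditary. For the same reason, each invariant Radon measure $\mu$ on $U_H$ equals $\mu_g$, where $g(v)=\mu(v\Lambda^\infty)$ is a graph trace. Conversely, all the sets $U_H$ and measures $\mu_g$ are invariant, and $C^*(G_\Lambda|_{U_H})=I_H$.

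The free points of $G_\Lambda$ are the aperiodic paths, and the infimum in (2) is $\mu_g(\{x\in v\Lambda^\infty:\sigma^m(x)=\sigma^n(x)\})$. Thus (1)--(3) are conditions (A)--(C) of Theorem~\ref{thm:groupoid}.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:groupoid} also applies to the boundary-path groupoid \cite{FMY} of any finitely aligned $k$-graph. A compact set of arrows of degree zero is covered by the bisections $\{(\lambda x,0,\nu x)\}$, where $\lambda,\nu$ range over the pairs with equal degrees and sources in some finite set $F$. By \cite[Lemma~3.2]{RSY}, we can enlarge $F$ to a finite set for which the union of these bisections is a subgroupoid, and this subgroupoid is elementary.
\end{rmk}

Now let $\alpha$ be an action of $\ZZ^l$ on $\Lambda$, with induced actions $\tilde\alpha$ on $C^*(\Lambda)$ and $\alpha^\infty$ on $\Lambda^\infty$. We call $x\in\Lambda^\infty$ \emph{$\alpha$-aperiodic} if the paths $\sigma^p(\alpha^\infty_m(x))$, for $(p,m)\in\NN^k\times\ZZ^l$, are distinct.

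\begin{cor}\label{cor:crossed}
Let $\alpha$ be an action of $\ZZ^l$ on a row-finite $k$-graph $\Lambda$ with no sources. Then $C^*(\Lambda)\times_{\tilde\alpha}\ZZ^l$ has real rank zero if and only if, for every $\alpha$-invariant saturated hereditary set $H$,
\begin{enumerate}
\item the $\alpha$-aperiodic paths are dense in $\Lambda^\infty\setminus U_H$;
\item $\mu_g$-almost every path is $\alpha$-aperiodic, for each $\alpha$-invariant graph trace $g$ on $H$; and
\item $K_1(I_H\times_{\tilde\alpha}\ZZ^l)\to K_1(C^*(\Lambda)\times_{\tilde\alpha}\ZZ^l)$ is injective.
\end{enumerate}
If $C^*(\Lambda)$ is AF and $l=1$, then \textup{(3)} is automatic.
\end{cor}
\begin{proof}
By \cite[Theorem~3.5]{FPS}, the crossed product is the $C^*$-algebra of the $(k+l)$-graph $\Lambda\times_\alpha\ZZ^l$. In this graph each vertex $v$ receives exactly one edge of degree $e_{k+j}$, and its source is $\alpha_{-e_j}(v)$. So the saturated hereditary sets and graph traces of $\Lambda\times_\alpha\ZZ^l$ are the $\alpha$-invariant ones of $\Lambda$. By \cite[Proposition~4.4 and Lemma~4.5]{FPS}, its infinite-path space is $\Lambda^\infty$, with shifts $\sigma^p\circ\alpha^\infty_{-m}$. The first assertion now follows from Theorem~\ref{thm:graph}.

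If $C^*(\Lambda)$ is AF and $l=1$, then the Pimsner--Voiculescu sequence identifies the map in (3) with a restriction of the injective map $K_0(I_H)\to K_0(C^*(\Lambda))$.
\end{proof}

The last assertion covers all the $2$-graphs of \cite[Section~3]{PRRS}, whether or not their algebras are simple, since \cite{FPS} realises them as crossed-product graphs of this kind. The following examples show that no condition in Theorem~\ref{thm:graph} follows from the other two, even for $k=2$.

\begin{examples}
(1) Let $\ZZ$ act trivially on the graph with one vertex and two loops. There are no nonzero graph traces and no nontrivial saturated hereditary sets. Only condition (1) fails, and the crossed product is $\Oo_2\otimes C(\TT)$.

(2) Consider the graph with vertices $v_0,v_1,\dots$ and with $a_n$ edges from $v_n$ to $v_{n-1}$. Let $\alpha$ permute $b_n\ge2$ of these edges cyclically and fix the others, where $b_n\to\infty$. A path is $\alpha$-aperiodic exactly when $\alpha$ moves infinitely many of its edges. So conditions (1) and (3) hold. The normalised graph trace gives the product of the uniform measures on $v_0\Lambda^\infty$. By the Borel--Cantelli lemmas, the crossed product has real rank zero if and only if $\sum_nb_n/a_n=\infty$. This is the phenomenon found in \cite{PRRS}.

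(3) There is a strongly aperiodic $2$-graph whose algebra is purely infinite and does not have real rank zero \cite{PSS}. It has no nonzero graph traces, so only condition (3) fails.
\end{examples}

\section{$K$-theory}\label{sec:K}

We finish by removing $K$-theory from the criterion when $k\le3$. Let $M_1,\dots,M_k$ be the adjacency matrices of $\Lambda$. Their transposes act on the group $\ZZ\Lambda^0$ of finitely supported functions by $M_i^t\delta_v=\sum_{e\in v\Lambda^{e_i}}\delta_{s(e)}$. If $H$ is hereditary, then $\ZZ H$ is invariant under these maps. We write $H_*(\ZZ H)$ for the homology of the Koszul complex of the commuting endomorphisms $1-M_1^t,\dots,1-M_k^t$ of $\ZZ H$.

\begin{theorem}\label{thm:low rank}
Let $\Lambda$ be a row-finite $k$-graph with no sources, where $k\le3$. Then $C^*(\Lambda)$ has real rank zero if and only if conditions \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:graph} hold and $H_1(\ZZ H)\to H_1(\ZZ\Lambda^0)$ is injective for every saturated hereditary set $H$.
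\end{theorem}

For $k=2$, this homological condition is the one introduced in \cite{PSS} for purely infinite algebras. The theorem follows from a general lemma.

\begin{lemma}\label{lem:spectral}
Let $\ZZ^k$ act on an AF algebra $B$, where $k\le3$, and let $J$ be an invariant ideal. Then $K_1(J\times\ZZ^k)\to K_1(B\times\ZZ^k)$ is injective if and only if $H_1(\ZZ^k;K_0(J))\to H_1(\ZZ^k;K_0(B))$ is injective.
\end{lemma}
\begin{proof}
Kasparov's spectral sequence (see \cite[Section~3]{Evans}) has $E^2_{pq}=H_p(\ZZ^k;K_q(B))$, converges to $K_{p+q}(B\times\ZZ^k)$, and is natural for equivariant homomorphisms. The terms vanish when $q$ is odd or $p>3$, so no nonzero differential enters or leaves the column $p=1$. We obtain a natural exact sequence
\[
0\to H_1(\ZZ^k;K_0(B))\to K_1(B\times\ZZ^k)\to H_3(\ZZ^k;K_0(B)).
\]
The last group is zero if $k<3$, and is the group of invariant elements of $K_0(B)$ if $k=3$. Since $K_0(J)\to K_0(B)$ is injective, so is the induced map on $H_3$. The two maps in the statement therefore have isomorphic kernels.
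\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low rank}]
The crossed product $B$ of $C^*(\Lambda)$ by the gauge action is AF \cite{KP}, and $J=I_H\times\TT^k$ is an ideal invariant under the dual action. By Takai duality, $J\times\ZZ^k\subset B\times\ZZ^k$ is the stabilisation of $I_H\subset C^*(\Lambda)$. The groups $K_0(J)\subset K_0(B)$ are the direct limits of $\ZZ H\subset\ZZ\Lambda^0$ under the maps $M_i^t$. By \cite[Section~3]{Evans}, the canonical maps into these limits identify the Koszul homology with the group homology of $\ZZ^k$. Now apply Lemma~\ref{lem:spectral} and Theorem~\ref{thm:graph}.
\end{proof}

\begin{rmk}
For $k=1$ we recover the theorem of \cite{Jeong, JP} for row-finite graphs with no sources. Strong aperiodicity is then Condition~(K), and the homological condition holds because $H_1$ is a kernel. There are only countably many eventually periodic paths, so if (2) fails then one of them is an atom of some $\mu_g$. Its orbit meets each compact subset of $U_H$ in a finite set. The path is therefore isolated in its orbit closure, and (1) fails too.
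\end{rmk}

For actions of $\ZZ^k$ on spaces, the criterion takes a particularly simple form.

\begin{cor}
Let $\ZZ^k$ act on a totally disconnected compact metrisable space $X$. Then $C(X)\times\ZZ^k$ has real rank zero if and only if the action is free and $K_1(C_0(U)\times\ZZ^k)\to K_1(C(X)\times\ZZ^k)$ is injective for every open invariant set $U$. For $k=1$, the second condition is automatic. For $k=2$, it holds if and only if any two disjoint closed invariant sets are separated by a clopen invariant set.
\end{cor}
\begin{proof}
The fixed-point set of an element of $\ZZ^k$ is closed and invariant. So condition (A) of Theorem~\ref{thm:groupoid} is equivalent to freeness, which implies (B). This proves the first assertion.

For $k\le2$, Lemma~\ref{lem:spectral} and the long exact homology sequence show that the $K_1$-map for $U$ is injective exactly when
\[
H_2(\ZZ^k;C(X,\ZZ))\to H_2(\ZZ^k;C(X\setminus U,\ZZ))
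\]
is surjective. For $k=1$ both groups vanish. For $k=2$ they are the groups of invariant functions. So the condition says that every invariant continuous integer-valued function on a closed invariant set extends to such a function on $X$. This is equivalent to the stated separation property.
\end{proof}

\end{document}
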